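\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{subsection}

\newcommand{\bR}{\mathbf{R}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\CF}{\mathit{CF}}

\title[Cubic Planar Graphs and Exact Fillings]{Cubic Planar Graphs, Pairs of Vertices, and Exact Lagrangian Fillings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Treumann and Zaslow proved that the Legendrian surface of a simple cubic planar graph bounds no oriented, graded, exact Lagrangian. We give a short proof, which needs neither the orientation nor the grading. An exact filling pairs each vertex with another vertex lying on the same three faces, and Euler's formula then forces a multiple edge.

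The pairing is read off from a Floer complex built on two intersection points. No sheaves, moduli spaces of objects or chromatic polynomials appear, and no holomorphic disk has to be found.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction and Summary}

A cubic graph on the sphere determines a Legendrian surface in the cosphere bundle of $\bR^3$. Treumann and Zaslow introduced these surfaces and showed that those coming from simple graphs have no oriented graded exact fillings \cite[Theorem 1.3]{TZ}. Their proof passes from the Fukaya category to constructible sheaves, classifies the relevant sheaves, and counts them over finite fields. In this paper we reach the contradiction directly, from the action filtration on mod $2$ Floer homology.

We first state the result and reduce it to a property of a single face.

\subsection{Legendrian surfaces, fillings, and pairs of vertices}

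Let $\Gamma\subset S^2$ be a cubic planar graph. As in \cite{TZ} it is connected, so by Euler's formula it has $2g+2$ vertices and $g+3$ faces for some $g$. Its Legendrian $S\subset T^\infty\bR^3$ is a surface of genus $g$ with a double covering $\pi:S\to S^2$ branched at the vertices. The definitions are recalled in Section \ref{sec:front}.

Given two vertices $v\neq v'$ of a face $a$, join them by an arc through the interior of $a$. The preimage of the arc is a circle in $S$, which we call $\gamma_a(v,v')$. Sections \ref{sec:front}--\ref{sec:faces} prove the following.

\begin{proposition}\label{prop:partner}
Suppose that $S$ has an exact Lagrangian filling $L$. Then the three faces at each vertex of $\Gamma$ are distinct. Moreover, for every face $a$ and every vertex $v$ of $a$, there is a vertex $v'\neq v$ of $a$ such that $\gamma_a(v,v')$ is zero in $H_1(L;\bF_2)$.
\end{proposition}

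The rest is elementary topology.

\begin{theorem}\label{thm:main}
If $\Gamma$ has no loops or multiple edges, then $S$ bounds no smooth exact Lagrangian in $\bR^6=T^*\bR^3$, orientable or not, graded or not.
\end{theorem}

\begin{proof}
Suppose $L$ is a filling. Call $v'$ a \emph{partner} of $v$ if $\gamma_a(v,v')$ is zero in $H_1(L;\bF_2)$ for some face $a$.

\emph{Partners are unique.} If $v$ had partners $v'\neq v''$, we could draw the two arcs so that they meet only at $v$, and leave it in different directions. Their preimages would cross exactly once, at the branch point over $v$. But if two curves in the boundary of a compact $3$-manifold both bound mod $2$, their intersection number is even.

By Proposition \ref{prop:partner}, then, the vertices fall into $g+1$ pairs, and the partner $v'$ of $v$ lies on all three faces at $v$. Since these three faces are always distinct, each face is bounded by an embedded circle.

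\emph{Two pairs $\{v,v'\}$ and $\{w,w'\}$ cannot alternate around a face $a$.} Choose a face $b\neq a$ at $v$, and a face $c\neq a,b$ at $w$. Join $v$ to $v'$ through $b$, and $w$ to $w'$ through $c$. These are disjoint arcs in the disk $S^2\setminus a$, so their ends do not alternate.

\emph{Each face has at least two edges that join partners.} A pair on $\partial a$ cuts $\partial a$ into two paths. In each, take a shortest subpath whose ends are partners. If it had an interior vertex, the partner of that vertex would be interior as well, by the previous step, and there would be a shorter subpath. So it is a single edge.

There are $g+3$ faces and each edge lies on two of them. Hence at least $g+3$ edges join partners. There are only $g+1$ pairs, so two edges have the same ends.
\end{proof}

\subsection{Examples}

\begin{itemize}
\item For the tetrahedron, or any graph with an odd face, the vertices of that face cannot be paired.
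\item All faces of the cube are even, but no two of its vertices lie on the same three faces.
\item The $\Theta$ graph has two vertices and three edges. Its vertices do lie on the same three faces, and the count above is sharp: $g+3=3$ edges join the one pair.
\end{itemize}

\subsection{Relation to previous works}

\subsubsection{The work of Treumann and Zaslow}
The proof in \cite{TZ} uses the equivalence of \cite{NZ,N} to turn rank-one local systems on a filling into sheaves. It identifies the moduli space of these sheaves with a space of $\bP^1$-colorings of the faces, and shows from the second coefficient of the chromatic polynomial that this space contains no $g$-dimensional torus. None of these steps is used here. The Floer theory we do use (\S\ref{subsec:background}) is the part that precedes the definition of a Fukaya category.

We owe two ideas to \cite{TZ}. The subspaces $\ell_a$ of Section \ref{sec:faces} are Floer-theoretic versions of their colors. They also suggested, in \cite[\S4.5]{TZ}, that ungraded Floer theory in characteristic $2$ should remove the grading hypothesis. Their separate result on Legendrian isotopy classes is not addressed here.

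\subsubsection{Face relations and augmentations}
Our equation \eqref{eq:face} is a mod $2$ form of a known identity. It is the differential of a face in the algebra of Casals and Murphy \cite{CM}, and the face relation of Schrader, Shen and Zaslow \cite{SSZ}. Scharitzer and Shende \cite{SS} derive a skein-valued version by finding holomorphic curves with Morse flow trees. We obtain the form we need as a telescoping sum.

Rutherford and Sullivan \cite[Proposition 7.1]{RS} showed that $S$ has an $\bF_2$-augmentation exactly when all faces are even. For the tetrahedron, other proofs of non-fillability appear in \cite{DG}, \cite[Example 4.26]{CZ} and \cite[Theorem 8.1]{BCSW}; the last of these also works with mod $2$ homology classes. We have not seen the pairing argument for general graphs elsewhere.

\subsubsection{Family Floer theory}
Nho \cite{Nho} and Casals and Nho \cite{CN} study the Floer complexes of a branched Lagrangian against a moving cotangent fiber, and identify the continuation maps with the non-abelianization of Gaiotto, Moore and Neitzke \cite{GMN}. Section \ref{sec:floer} is a rudimentary instance of that idea. We only need the continuation maps to be triangular, so no spectral network or adiabatic limit enters. Taking coefficients from a covering space of the Lagrangian is the device of Damian \cite{D}.

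\section{The wavefront and its support function}\label{sec:front}

\subsection{The surface and its fillings}
Write $(x,\xi)$ for points of $T^*\bR^3$, put $\lambda=\xi\cdot dx$, and identify $T^\infty\bR^3$ with $\{|\xi|=1\}$. Let $\iota$ be the deck involution of $\pi:S\to S^2$. The hyperelliptic wavefront of \cite[Definition 2.1]{TZ} is the map $y\mapsto e^{f(y)}\pi(y)\in\bR^3$, for a smooth function $f:S\to\bR$. We use only these properties of $f$:
\begin{itemize}
\item $f\circ\iota=-f$, and $f^{-1}(0)=\pi^{-1}(\Gamma)$;
\item $df\neq0$ on $f^{-1}(0)$, except at the branch points;
\item near a branch point, $\pi(\zeta)=\zeta^2$ and $f(\zeta)=\frac23\,\mathrm{Im}\,\zeta^3$ in suitable complex coordinates.
\end{itemize}
The Legendrian embedding of $S$ is the outward conormal lift of this front.

\begin{definition}\label{def:filling}
An \emph{exact filling} of $S$ is a properly embedded Lagrangian $L\subset T^*\bR^3$ on which $\lambda$ is exact, and which agrees outside a compact set with the cone over $S$.
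\end{definition}

Thus $L$ is the interior of a compact $3$-manifold with boundary $S$. Discarding any closed components, we assume that $L$ is connected.

\begin{remark}
Theorem \ref{thm:main} also covers exact Lagrangians whose end is only asymptotic to the cone, in the sense that the fiberwise rescalings $\epsilon L$ converge to it in $C^1$ on shells $R_1\leq|\xi|\leq R_2$. In a Weinstein neighborhood of such a piece of the cone, $\epsilon L$ is the graph of a small closed one-form. This form is exact because $L$ is. Cutting off its primitive produces a filling as in Definition \ref{def:filling}.
\end{remark}

\subsection{A change of position}
The function $f$ measures the radius of the front. It will be more convenient to have it measure the support function $x\cdot\xi$.

\begin{lemma}\label{lem:position}
The surface $S$ is Legendrian isotopic to an embedding $y\mapsto(x(y),\xi(y))$ with
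\begin{equation}\label{eq:position}
\xi(y)=\pi(y),\qquad x(y)\cdot\xi(y)=1+f(y).
\end{equation}
\end{lemma}

\begin{proof}
Write $J^1S^2=\{(q,p,z):|q|=1,\ p\perp q\}$, with contact form $dz-p\cdot dq$. The equation $df=p\cdot d\pi$ defines a Legendrian embedding $(\pi,p,f)$ of $S$, with image $\Lambda$. (At a branch point, use $df=\mathrm{Im}(\zeta\,d(\zeta^2))$.) Consider the contact embedding $\rho$ and the contactomorphism $\sigma$ from $J^1S^2$ to $T^\infty\bR^3$ given by
\[
\rho(q,p,z)=\Big(e^zq,\ \frac{q-p}{|q-p|}\Big),\qquad \sigma(q,p,z)=\big((1+z)q+p,\ q\big).
\]
The original surface is $\rho(\Lambda)$, while $\sigma(\Lambda)$ satisfies \eqref{eq:position}. For $0<t\leq1$ put $\delta_t(q,p,z)=(q,tp,tz)$ and $\psi_t=\delta_t^{-1}\sigma^{-1}\rho\,\delta_t$. With $N=\sqrt{1+t^2|p|^2}$,
\[
\psi_t(q,p,z)=\Big(\frac{q-tp}{N},\ \frac{e^{tz}(p+t|p|^2q)}{N^2},\ \frac{e^{tz}/N-1}{t}\Big).
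\]
These contact embeddings extend smoothly to $\psi_0=\mathrm{id}$, so $\sigma\psi_t(\Lambda)$ is the required isotopy.
\end{proof}

Fillability is unchanged by a Legendrian isotopy: extend it to a compactly supported contact isotopy, lift that to a homogeneous Hamiltonian isotopy, and cut off the Hamiltonian near the zero section. From now on we assume \eqref{eq:position}, and fix an exact filling $L$.

After rescaling $\xi$, we may assume that $L$ is the cone over $S$ wherever $|\xi|\geq\frac12$. Since $S$ is connected, $\lambda|_L=dh$ for a function $h$ that vanishes there. Finally, $L$ lies over a bounded open ball $B\subset\bR^3$. Adding a point to $\bR^3$, we regard $L$ as a Lagrangian in $T^*S^3$.

\section{Floer homology}\label{sec:floer}

Let $E$ be a local system of $\bF_2$-vector spaces on $L$, of finite rank $r>0$. In this section we compute the Floer homology of $(L,E)$ with the zero section $Z\subset T^*S^3$, using one linear function for each direction in $\bR^3$, and compare the answers.

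\subsection{Standard facts}\label{subsec:background}
For a compactly supported function $H$ on $T^*S^3$, define $X_H$ by $d\lambda(X_H,\cdot)=dH$. A \emph{chord} is a trajectory $\eta:[0,1]\to T^*S^3$ of $X_H$ from $Z$ to $L$. Its action is
\[
\mathcal A_H(\eta)=\int\eta^*\lambda+\int_0^1H(\eta(t))\,dt-h(\eta(1)).
\]
Call $H$ nondegenerate if its time-one flow makes $Z$ transverse to $L$. In that case put $\CF(H)=\bigoplus_\eta E_{\eta(1)}$. A \emph{strip} is a finite-energy solution $u:\bR\times[0,1]\to T^*S^3$ of
\[
\partial_su+J_{s,t}(\partial_tu-X_{H_{s,t}})=0,\qquad u(s,0)\in Z,\quad u(s,1)\in L.
\]
Here $J_{s,t}$ is compatible with $-d\lambda$. For $\pm s\geq1$ the data do not depend on $s$, and $H_{s,t}=H_\pm$ is nondegenerate. Outside one large compact set, all our Hamiltonians vanish and all our almost complex structures equal a fixed one of contact type. We use three facts.

\begin{enumerate}
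\item[(F1)] \emph{Energy.} A strip converges to chords $\eta_\pm$ of $H_\pm$ as $s\to\pm\infty$, and
\[
\int|\partial_su|^2=\mathcal A_{H_-}(\eta_-)-\mathcal A_{H_+}(\eta_+)+\int(\partial_sH_{s,t})(u).
\]
\item[(F2)] \emph{Invariance.} Weight each strip by the parallel transport of $E$ along $u(\cdot,1)$. For $s$-independent data with $J$ generic, the sum over nonconstant strips that are rigid up to translation is a differential on $\CF(H)$. For a generic homotopy between two such data, the sum over rigid strips is a chain map $\CF(H_-)\to\CF(H_+)$. On homology these continuation maps are isomorphisms, independent of the homotopy and compatible with composition.
\item[(F3)] \emph{Compactness.} Let $u_n$ be strips of bounded energy, for data bounded in $C^4$. For any $s_n\in\bR$, a subsequence of $u_n(\cdot+s_n,\cdot)$ converges in $C^1$ on compact sets.
\end{enumerate}

These are the basic properties of Floer homology for exact Lagrangians; see \cite{F}, \cite[\S8]{Se}, and \cite[Chapter 4]{MS} for compactness. Exactness excludes bubbling, and the maximum principle keeps strips in a fixed compact set \cite[Lemma 7.2]{AS}. Over $\bF_2$ no orientation or grading is required. The weights are harmless, because the two ends of a one-parameter family of strips trace homotopic paths in $L$; see \cite{D} or \cite[\S2]{K}.

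\subsection{Linear test functions}
Choose a compactly supported function $\chi$ on $\bR^3$ equal to $1$ on $B$. For $q\in S^2$, regard $G_q(x)=\chi(x)\,q\cdot x$ as a function on $S^3$. Let $\kappa$ be a compactly supported function on $T^*S^3$, equal to $1$ near a disk bundle that contains the graphs of all the $dG_q$. Put $H_q=\kappa\,G_q$.

The time-one flow of $H_q$ carries $Z$ to the graph of $dG_q$, which over $B$ is $\{\xi=q\}$. By \eqref{eq:position}, this graph meets $L$ exactly in $\pi^{-1}(q)\subset S$. On the cone over $S$ the function $\xi$ is $(\tau,y)\mapsto\tau\pi(y)$, so the intersection is transverse unless $q$ is a vertex. Let $S^\circ$ be the complement of the branch points in $S$. For $y\in S^\circ$ and $q=\pi(y)$, the chord ending at $y$ is $\eta_y(t)=(x(y),tq)$, and
\begin{equation}\label{eq:action}
\CF(H_q)=E_y\oplus E_{\iota y},\qquad \mathcal A_{H_q}(\eta_y)=1+f(y).
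\end{equation}

\begin{proposition}\label{prop:Phi}
There are a vector space $V$ and linear maps $\Phi_y:E_y\to V$, for $y\in S^\circ$, with the following properties. Here $\alpha$ is any flat section of $E$ near $y$, and $\Phi(\alpha)$ denotes the function $y'\mapsto\Phi_{y'}(\alpha(y'))$.
\begin{enumerate}
\item The map $(\Phi_y,\Phi_{\iota y}):E_y\oplus E_{\iota y}\to V$ is an isomorphism.
\item If $f(y)\leq0$, then $\Phi(\alpha)$ is constant near $y$.
\item If $f(y)\geq0$, then $\Phi(\alpha)$ is constant near $y$ modulo the image of $\Phi_{\iota y}$.
\end{enumerate}
\end{proposition}

\begin{proof}
For each $q$ other than a vertex, choose a generic almost complex structure. For each $q'\neq q$ choose a generic homotopy from the data of $q$ to those of $q'$. Generic data are dense, so we may keep all these choices bounded in $C^4$. By staying close to the linear interpolation of Hamiltonians, we also arrange that $H_{s,t}\to H_q$ in $C^4$ as $q'\to q$.

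Take $q_0$ in the interior of an edge of $\Gamma$. Its two chords have equal action, so the differential on $V:=\CF(H_{q_0})$ vanishes by (F1). By (F2), the homology of every $\CF(H_q)$ has dimension $2r$. That is the dimension of the complex, so all the differentials vanish. The continuation maps are therefore isomorphisms $C_{q,q'}:\CF(H_q)\to\CF(H_{q'})$, compatible with composition. Let $\Phi_y$ be the restriction of $C_{\pi(y),q_0}$ to $E_y$. This gives (1).

Now fix $q$, and label the points over it $y_1,y_2$ so that $f(y_1)\leq0\leq f(y_2)$. (If $q\in\Gamma$, both labelings are allowed.) Choose open balls $U_i\subset L$ about $y_i$ with disjoint closures. For $q'$ near $q$, let $y_i'$ be the point over $q'$ in $U_i$.

\emph{Claim. If $i\leq j$ and $q'$ is close enough to $q$, then every continuation strip $u$ from $\eta_{y_i}$ to $\eta_{y_j'}$ has $u(\bR\times\{1\})\subset U_i$.}

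Otherwise there are such strips $u_n$, for points $q'_n\to q$, and numbers $s_n$ with $u_n(s_n,1)\in\partial U_i$. By (F1) and \eqref{eq:action}, their energies tend to $f(y_i)-f(y_j)$. This number is at most zero, so it is zero. By (F3), a subsequence of $u_n(\cdot+s_n,\cdot)$ converges to a map $u$ with $\partial_su=0$, and hence $\partial_tu=X_{H_q}$. This is a chord of $H_q$ ending on $\partial U_i$. But chords of $H_q$ end only at $y_1$ and $y_2$. The claim follows.

Identify $E_{y_i'}$ with $E_{y_i}$ by parallel transport in $U_i$. By the claim, no strip runs from $\eta_{y_1}$ to $\eta_{y_2'}$, and each strip from $\eta_{y_i}$ to $\eta_{y_i'}$ has the identity as its weight. Thus
\[
C_{q,q'}=\begin{pmatrix}n_1\cdot\mathrm{id}&*\\0&n_2\cdot\mathrm{id}\end{pmatrix},\qquad n_1,n_2\in\bF_2.
\]
Since $C_{q,q'}$ is invertible, $n_1=n_2=1$. Restricting the identity $C_{q,q_0}=C_{q',q_0}\,C_{q,q'}$ to $E_{y_1}$ gives $\Phi_{y_1}=\Phi_{y_1'}$, which is (2). Restricting it to $E_{y_2}$ shows that $\Phi_{y_2}-\Phi_{y_2'}$ takes values in the image of $\Phi_{y_1'}=\Phi_{y_1}$, which is (3).
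\end{proof}

\section{Vertices and faces}\label{sec:faces}

We have finished with symplectic geometry. It remains to deduce Proposition \ref{prop:partner} from Proposition \ref{prop:Phi}.

Over an open face $a$ lie two sheets: $a^+$, where $f>0$, and $a^-$, where $f<0$. By Proposition \ref{prop:Phi}(2), the image of $\Phi_y$ is the same for all $y\in S^\circ$ in the closure of $a^-$. Call this $r$-dimensional subspace $\ell_a\subset V$.

\subsection{Local study at a vertex}
Let $a,b,c$ be the faces occupying the three corners at a vertex. In the local model, the rays $\mathrm{Im}\,\zeta^3=0$ cut a small disk $D$ about the branch point into six sectors. In cyclic order these lie in
\[
a^+,\ b^-,\ c^+,\ a^-,\ b^+,\ c^-.
\]
Let $\alpha$ be a flat section of $E$ on $D$. By Proposition \ref{prop:Phi}(2), $\Phi(\alpha)$ is constant on each negative sector, including its two open boundary rays. Call the three values $\alpha_a\in\ell_a$, $\alpha_b\in\ell_b$ and $\alpha_c\in\ell_c$.

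\begin{lemma}\label{lem:vertex}
The faces $a,b,c$ are distinct, and $\alpha_a+\alpha_b+\alpha_c=0$.
\end{lemma}

\begin{proof}
Of the two rays over the edge between $a$ and $b$, one borders $a^-$ and the other borders $b^-$. So $V=\ell_a\oplus\ell_b$ by Proposition \ref{prop:Phi}(1). In particular $a\neq b$, and likewise for the other two pairs.

By Proposition \ref{prop:Phi}(3), $\Phi(\alpha)$ is constant modulo $\ell_a$ on the sector $a^+$ together with its boundary rays. On those rays it takes the values $\alpha_b$ and $\alpha_c$. As we are in characteristic $2$, it follows that $\alpha_a+\alpha_b+\alpha_c\in\ell_a$. By symmetry this sum also lies in $\ell_b$, so it is zero.
\end{proof}

\subsection{Summing around a face}

\begin{proof}[Proof of Proposition \ref{prop:partner}]
Let $\widehat L\to L$ be the finite covering associated with the homomorphism $\pi_1(L)\to H_1(L;\bF_2)$. Take for $E_y$ the $\bF_2$-vector space whose basis is the fiber of $\widehat L$ over $y$. A lift to $\widehat L$ of a subset of $L$ is then a flat section of $E$ over that subset.

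Lemma \ref{lem:vertex} gives the first assertion. So the boundary of a face $a$ is an embedded cycle $v_1,\dots,v_k$, with indices read mod $k$. The closures of $a^+$ and $a^-$ are disks, and both contain the branch points over the $v_j$. Choose a lift $\alpha$ of $\overline{a^+}$. For each $j$, let $\beta_j$ be the lift of $\overline{a^-}$ that agrees with $\alpha$ over $v_j$.

By Proposition \ref{prop:Phi}(2), $\Phi(\beta_j)$ is constant on $a^-$. Since $f=0$ on the boundary of $a^+$, the same statement shows that $\Phi(\alpha)$ has a constant value $m_j$ along the open side of $a^+$ from $v_j$ to $v_{j+1}$. Near the branch point over $v_j$, the lifts $\alpha$ and $\beta_j$ are restrictions of one flat section. Lemma \ref{lem:vertex} therefore says
\[
\Phi(\beta_j)=m_{j-1}+m_j.
\]
Sum over $j$. The right side cancels, and $\Phi_y$ is injective, so for $y\in a^-$ we get the face relation
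\begin{equation}\label{eq:face}
\beta_1(y)+\cdots+\beta_k(y)=0.
\end{equation}
The terms are basis vectors of $E_y$. Hence for each $i$ there is a $j\neq i$ with $\beta_i(y)=\beta_j(y)$, and so $\beta_i=\beta_j$. The circle $\gamma_a(v_i,v_j)$ runs from $v_i$ to $v_j$ through $a^+$ and returns through $a^-$. It lifts to a closed loop in $\widehat L$, by $\alpha$ on the way out and by $\beta_i=\beta_j$ on the way back. Its class in $H_1(L;\bF_2)$ is therefore zero.
\end{proof}

This completes the proof of Theorem \ref{thm:main}.

\begin{thebibliography}{BCSW}

\bibitem[AS]{AS} M. Abouzaid and P. Seidel, \emph{An open string analogue of Viterbo functoriality}, Geom. Topol. \textbf{14} (2010), 627--718.

\bibitem[BCSW]{BCSW} K. Blakey, S. Chanda, Y. Sun and C. Woodward, \emph{Augmentation varieties and disk potentials III}, arXiv:2401.13024.

\bibitem[CM]{CM} R. Casals and E. Murphy, \emph{Differential algebra of cubic planar graphs}, with an appendix by K. Sackel, arXiv:1705.01034.

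\bibitem[CN]{CN} R. Casals and Y. J. Nho, \emph{Spectral networks and Betti Lagrangians}, arXiv:2504.08144.

\bibitem[CZ]{CZ} R. Casals and E. Zaslow, \emph{Legendrian weaves: $N$-graph calculus, flag moduli and applications}, arXiv:2007.04943.

\bibitem[D]{D} M. Damian, \emph{Floer homology on the universal cover, a proof of Audin's conjecture and other constraints on Lagrangian submanifolds}, arXiv:1006.3398.

\bibitem[DG]{DG} G. Dimitroglou Rizell and R. Golovko, \emph{Legendrian submanifolds from Bohr--Sommerfeld covers of monotone Lagrangian tori}, arXiv:1901.08415.

\bibitem[F]{F} A. Floer, \emph{Morse theory for Lagrangian intersections}, J. Differential Geom. \textbf{28} (1988), 513--547.

\bibitem[GMN]{GMN} D. Gaiotto, G. Moore and A. Neitzke, \emph{Spectral networks}, arXiv:1204.4824.

\bibitem[K]{K} M. Konstantinov, \emph{Higher rank local systems in Lagrangian Floer theory}, arXiv:1701.03624.

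\bibitem[MS]{MS} D. McDuff and D. Salamon, \emph{$J$-holomorphic Curves and Symplectic Topology}, 2nd ed., Amer. Math. Soc., 2012.

\bibitem[N]{N} D. Nadler, \emph{Microlocal branes are constructible sheaves}, arXiv:math/0612399.

\bibitem[NZ]{NZ} D. Nadler and E. Zaslow, \emph{Constructible sheaves and the Fukaya category}, arXiv:math/0604379.

\bibitem[Nho]{Nho} Y. J. Nho, \emph{Family Floer theory, non-abelianization, and spectral networks}, arXiv:2307.04213.

\bibitem[RS]{RS} D. Rutherford and M. Sullivan, \emph{Generating families and augmentations for Legendrian surfaces}, arXiv:1703.04656.

\bibitem[SS]{SS} M. Scharitzer and V. Shende, \emph{Quantum mirrors of cubic planar graph Legendrians}, arXiv:2304.01872.

\bibitem[SSZ]{SSZ} G. Schrader, L. Shen and E. Zaslow, \emph{The chromatic Lagrangian: wavefunctions and open Gromov--Witten conjectures}, arXiv:2302.00159.

\bibitem[Se]{Se} P. Seidel, \emph{Fukaya Categories and Picard--Lefschetz Theory}, European Math. Soc., 2008.

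\bibitem[TZ]{TZ} D. Treumann and E. Zaslow, \emph{Cubic planar graphs and Legendrian surface theory}, arXiv:1609.04892.

\end{thebibliography}

\end{document}
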